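\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\B}{\{0,1\}}
\newcommand{\ACz}{\mathsf{AC}^0}
\newcommand{\p}{\boldsymbol{\pi}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bs}{\boldsymbol{\sigma}}

\title{Mutual Certificates, and a Short Proof of the\\ Cubic Formula Lower Bound for $\ACz$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Filmus, Meir and Tal proved that an explicit function in $\ACz$ requires De~Morgan formulas of size $n^{3-o(1)}$ [Theory of Computing, 2023]. They did so by extending H{\aa}stad's shrinkage theorem to random projections.

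We give a short, self-contained proof that needs no shrinkage theorem for formulas. It uses a relaxed form of certificate complexity, which we call width. A formula of size $s$ has width at most $\sqrt{s}$, by induction. A random projection makes the width small, by a union bound. Few functions have small width, by a direct encoding. The same argument gives the $n^{3-o(1)}$ bounds for Andreev's function and its Majority variant.
\end{abstract}

\section{Introduction}

\subsection{Background}

How large must a De~Morgan formula for an explicit function be? Subbotovskaya~\cite{S61} and Khrapchenko~\cite{K71} proved lower bounds of $\Omega(n^{1.5})$ and $n^2$ for Parity. Andreev~\cite{A87} passed the quadratic mark with a function that computes several parities and uses them as an address into a table. H{\aa}stad~\cite{H98} showed that this function requires size $n^{3-o(1)}$. His tool was the \emph{shrinkage theorem}: if each variable is left free with probability $p$ and is otherwise fixed at random, then a formula keeps only about a $p^2$ fraction of its size.

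Such restrictions trivialize functions in $\ACz$, and for a long time only quadratic bounds were known for this class. Filmus, Meir and Tal~\cite{FMT23} reached $n^{3-o(1)}$ using random projections. Their proof balances the formula and then studies how each gate simplifies. It uses Karchmer--Wigderson protocols to bound the probability that a subformula becomes a literal, and a conditioning argument to handle two sibling subformulas together. This analysis applies to ``fixing'' projections, and a further reduction carries it over to the ``hiding'' projections that the hard function calls for.

\subsection{Our results}

We give a new proof of their main theorem that uses none of these steps.

\begin{theorem}[\cite{FMT23}]\label{thm:main}
There are functions $h_n\colon\B^n\to\B$, one for each $n\in\mathbb{N}$, with the following properties.
\begin{enumerate}
\item The functions $h_n$ have uniform unbounded fan-in formulas of depth $4$ and size $O(n^3)$.
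\item Every De~Morgan formula for $h_n$ has size at least $n^{3-o(1)}$.
\end{enumerate}
\end{theorem}

The idea is to discard the formula \emph{before} applying the projection. We keep only a short term for each input, with the guarantee that two inputs satisfying each other's terms have the same value. We call these terms \emph{mutual certificates}, and the length that they require is the \emph{width} of the function. The effect of a random projection on a single term is easy to analyze.

Like Andreev's function, $h_n$ looks up an entry in a table of $m\approx n$ bits. We cut a formula for $h_n$ into pieces of size slightly below $m^2$, so that each piece has width slightly below $m$. For each table, a suitable projection turns $h_n$ into that table and makes the width of every piece tiny. Each projected piece is then described by $m^{o(1)}$ bits. Together the pieces determine the table, so there must be $m^{1-o(1)}$ of them.

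The proof relies on no outside result. It gives the bound $n^3/2^{O(\sqrt{\log n}\,\log\log n)}$. The argument of~\cite{FMT23} loses the slightly smaller factor $2^{O(\sqrt{\log n})}$, and it also yields a composition theorem for arbitrary outer functions, which we do not need and do not reprove.

\subsection{Related work}

The closest work is~\cite{FMT23}, from which we take the hiding condition and the design of the hard function: Andreev's table lookup, with Parity replaced by the Surjectivity function of Beame and Machmouchi~\cite{BM12}. We use a symmetric variant of Surjectivity. Cutting a formula into small pieces is a standard device, used in the study of shrinkage by Impagliazzo, Meka and Zuckerman~\cite{IMZ19} and by Tal~\cite{T14}. Counting subfunctions goes back to Ne\v{c}iporuk~\cite{N66}.

The square-root bound on width (Lemma~\ref{lem:sqrt}) is a relative of Khrapchenko's bound. Although we prove it directly, it also follows from the inequality $\mathsf{maxPI}^2(f)\le L(f)$ of Laplante, Lee and Szegedy~\cite{LLS06}, by keeping for each input the coordinates of probability at least $1/\sqrt{L(f)}$. Competing certificates are familiar from symmetric alternation~\cite{C96,RS98}, and Lemma~\ref{lem:count} is analogous to the count of low-sensitivity functions in~\cite{GNSTW16}. What is new here, to our knowledge, is that width can take the place of shrinkage.

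The cubic bound for Andreev's function has other proofs, by Tal~\cite{T14} through quantum query algorithms and by Dinur and Meir~\cite{DM18} through communication complexity. Those papers do not treat functions in $\ACz$.

\subsection{Paper outline}

Section~\ref{sec:prel} fixes notation and shows how to cut a formula into pieces. Section~\ref{sec:main} states three lemmas on width and derives a general lower bound from them. The lemmas are proved in Section~\ref{sec:proofs}. Section~\ref{sec:app} deduces Theorem~\ref{thm:main} and two earlier cubic bounds.

\section{Preliminaries}\label{sec:prel}

Random objects are set in bold. A \emph{(De~Morgan) formula} is a binary tree of AND and OR gates with literals at the leaves. The \emph{size} of a formula, of bounded or unbounded fan-in, is its number of leaves. We write $L(f)$ for the least size of a De~Morgan formula for $f$, with $L(f)=0$ for constant $f$. Fixing variables does not increase $L$. A \emph{term} is a conjunction of literals on distinct variables, and its \emph{length} is the number of literals. Every input satisfies the empty term.

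\begin{lemma}[cf.~\cite{IMZ19,T14}]\label{lem:cut}
Let $h$ be a non-constant Boolean function and let $\ell\ge4$ be real. Then $h=\Gamma(f_1,\dots,f_r)$ for some Boolean functions $\Gamma,f_1,\dots,f_r$, where $L(f_j)\le\ell$ for all $j$ and $r\le 64L(h)/\ell+16$.
\end{lemma}

\begin{proof}
Take a smallest formula for $h$ and give each leaf weight $1$. The weight of a subformula is the total weight of its leaves. As long as the formula weighs more than $\ell/2$, cut out a minimal subformula that weighs more than $\ell/2$, and put in its place a leaf of weight $\ell/4$ labeled by a fresh variable. Each cut lowers the total weight by more than $\ell/4$, so there are at most $4L(h)/\ell$ cuts.

The \emph{pieces} are the subformulas that were cut out, followed by the final remainder. No leaf weighs more than $\ell/4$, so a subformula that was cut out has two children, each of weight at most $\ell/2$. Hence every piece weighs at most $\ell$. It therefore has at most $\ell$ leaves, of which at most four are fresh.

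Let $f_1,\dots,f_r$ be the functions obtained by fixing the fresh variables of each piece in all (at most $16$) ways. On any input, the value of a piece equals one of its functions $f_j$, and the values of the earlier pieces tell us which one. So the values of $f_1,\dots,f_r$ determine the value of the last piece, which is $h$.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{Mutual certificates}

An ordinary certificate for an input must rule out every input of the opposite value. We ask only that, of any two inputs with opposite values, at least one rules out the other.

\begin{definition}
A system of \emph{mutual certificates} for $f\colon\B^n\to\B$ assigns to each input $x$ a term $\tau_x$ satisfied by $x$, so that for all $x,z\in\B^n$,
\begin{equation}\label{eq:mutual}
\tau_x(z)=\tau_z(x)=1\quad\Longrightarrow\quad f(x)=f(z).
\end{equation}
The \emph{width} $w(f)$ is the least $t$ for which $f$ has such a system with all terms of length at most $t$.
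\end{definition}

\begin{example}
The AND of $n$ bits has width $1$, although its certificate complexity is $n$. Give the all-ones input the empty term, and give any other input a literal $\overline{x_i}$ that it satisfies.
\end{example}

\begin{lemma}\label{lem:sqrt}
Every Boolean function $f$ satisfies $w(f)\le\sqrt{L(f)}$.
\end{lemma}

\begin{lemma}\label{lem:count}
For all integers $k,t\ge1$, at most $2^{(2k+1)^{2t}}$ Boolean functions on $k$ bits have width at most $t$.
\end{lemma}

\subsection{Hiding projections}

We use the following case of the hiding projections of~\cite{FMT23}.

\begin{definition}
A random pair $(\ba^0,\ba^1)$ of strings in $\B^d$ is \emph{$q$-hiding} if, conditioned on any value of either string, each fixed coordinate differs between the two strings with probability at most $q$. Its \emph{$k$-fold projection} is the random map $\p\colon\B^k\to\B^{kd}$ given by
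\[
\p(y)=\bigl(\ba_1^{y_1},\dots,\ba_k^{y_k}\bigr),
\]
where $(\ba_1^0,\ba_1^1),\dots,(\ba_k^0,\ba_k^1)$ are independent copies of the pair.
\end{definition}

Thus each variable in the $i$-th block is replaced by a constant where $\ba_i^0$ and $\ba_i^1$ agree, and by $y_i$ or $\overline{y_i}$ where they differ. We write $f|_{\p}$ for the function $y\mapsto f(\p(y))$.

\begin{lemma}\label{lem:project}
Let $\p$ be the $k$-fold projection of a $q$-hiding pair. For every $f\colon\B^{kd}\to\B$ and every integer $t\ge1$,
\[
\Pr\bigl[w(f|_{\p})>t\bigr]\le 4^k\bigl(q\cdot w(f)\bigr)^t.
\]
\end{lemma}

\subsection{A cubic lower bound for table lookup}

We identify a function $T\colon\B^k\to\B$ with its table of $2^k$ bits.

\begin{theorem}\label{thm:lookup}
Let $k$ be sufficiently large, let $m=2^k$, and let $\p$ be the $k$-fold projection of a $(1/m)$-hiding pair. Suppose that $h\colon\B^m\times\B^{kd}\to\B$ satisfies
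\begin{equation}\label{eq:lookup}
h(T,\pi(y))=T(y)
\end{equation}
for all tables $T$, all $y\in\B^k$, and all $\pi$ in the support of $\p$. Then $L(h)\ge m^3/2^{O(\sqrt{k}\log k)}$.
\end{theorem}

\begin{proof}
Put $t=\lceil\sqrt{k}\rceil$ and $\ell=(m/8^t)^2$, which is at least $4$ since $k$ is large. Write $h=\Gamma(f_1,\dots,f_r)$ as in Lemma~\ref{lem:cut}. We claim that
\begin{equation}\label{eq:many}
r\ge m/(2k+1)^{2t}.
\end{equation}
To prove this we may assume that $r<m$.

Fix a table $T$. By Lemma~\ref{lem:sqrt}, each function $f_j(T,\cdot)$ has width at most $m/8^t$. By Lemma~\ref{lem:project}, its projection has width greater than $t$ with probability at most $4^k\cdot8^{-t^2}\le1/m$. As $r<m$, there is a $\pi$ in the support of $\p$ for which all the functions $g_j(y)=f_j(T,\pi(y))$ have width at most $t$. By~\eqref{eq:lookup},
\[
T=\Gamma(g_1,\dots,g_r).
\]
Each of the $2^m$ tables arises in this way, and $\Gamma$ does not depend on the table. Lemma~\ref{lem:count} therefore gives $2^m\le2^{r(2k+1)^{2t}}$, which is~\eqref{eq:many}. Finally,
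\[
L(h)\ge\frac{\ell}{64}\,(r-16)\ge\frac{m^2}{64^{t+1}}\left(\frac{m}{(2k+1)^{2t}}-16\right)=\frac{m^3}{2^{O(\sqrt{k}\log k)}}.\qedhere
\]
\end{proof}

\section{Proofs of the lemmas on width}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:sqrt}}

Constant functions have width $0$. For other functions, take $\alpha=\beta=\sqrt{L(f)}$ in the following claim.
\begin{quote}
If $\phi$ is a formula of size $s$, and $\alpha,\beta>0$ are reals with $\alpha\beta\ge s$, then $\phi$ has mutual certificates of length at most $\alpha$ on its $1$-inputs and at most $\beta$ on its $0$-inputs.
\end{quote}
We prove the claim by induction on $\phi$.
\begin{itemize}
\item Let $\phi$ be a literal. If $\alpha\ge1$, give the $1$-inputs the term $\phi$ and the $0$-inputs the empty term. Otherwise $\beta\ge1$, and we give the $0$-inputs the term $\overline{\phi}$ and the $1$-inputs the empty term.

\item Let $\phi=\phi_1\wedge\phi_2$, where $\phi_i$ has size $s_i$. Apply the induction hypothesis to $\phi_i$ with the bounds $\alpha s_i/s$ and $\beta$, and call the resulting terms $\tau^i_x$. For a $1$-input $x$ of $\phi$, put $\tau_x=\tau^1_x\wedge\tau^2_x$, which has length at most $\alpha$. For a $0$-input $z$, choose an $i$ with $\phi_i(z)=0$ and put $\tau_z=\tau^i_z$, which has length at most $\beta$. For any such $x$ and $z$, with $i$ the index chosen for $z$, we have $\phi_i(x)\ne\phi_i(z)$. Hence $\tau^i_x(z)=0$ or $\tau^i_z(x)=0$, and so $\tau_x(z)=0$ or $\tau_z(x)=0$.

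\item The case $\phi=\phi_1\vee\phi_2$ is the same, after exchanging $0$-inputs with $1$-inputs and $\alpha$ with $\beta$.\qed
\end{itemize}

\subsection{Proof of Lemma~\ref{lem:count}}

Let $S$ be the set of terms of length at most $t$ on $k$ variables, so that $|S|\le(2k+1)^t$. For each $f$ of width at most $t$, fix mutual certificates $\tau_x\in S$ and record the set
\[
R(f)=\bigl\{(\tau_x,\sigma)\;:\;x\in f^{-1}(1),\ \sigma\in S,\ \sigma(x)=1\bigr\}\subseteq S\times S.
\]
There are at most $2^{|S|^2}$ possible records, so it is enough to show that $R(f)$ determines $f$.

Suppose that $R(f)=R(f')$, where $f'$ has certificates $\tau'_x$, and let $f'(z)=1$. Since $z$ satisfies $\tau_z$, the pair $(\tau'_z,\tau_z)$ lies in $R(f')$, and hence in $R(f)$. So there is an $x$ with $f(x)=1$, $\tau_x=\tau'_z$ and $\tau_z(x)=1$. We also have $\tau_x(z)=\tau'_z(z)=1$. Now~\eqref{eq:mutual} gives $f(z)=f(x)=1$. Thus $f'\le f$, and by symmetry $f=f'$.\qed

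\subsection{Proof of Lemma~\ref{lem:project}}

Fix mutual certificates $\tau_x$ for $f$ of length at most $w(f)$. For $y\in\B^k$, let
\[
\bs_y=\tau_{\p(y)}\big|_{\p}.
\]
The projection turns each literal of $\tau_{\p(y)}$ into the constant $1$ or into a literal satisfied by $y$. So $\bs_y$ is a term satisfied by $y$. Applying~\eqref{eq:mutual} to the pairs of inputs $\p(y),\p(y')$ shows that these terms are mutual certificates for $f|_{\p}$. It remains to bound their lengths.

Fix $y$ and condition on $\p(y)=x$. This fixes the term $\tau_x$. It also fixes one string from each of the $k$ pairs, and the pairs remain independent. The variable $y_i$ occurs in $\bs_y$ exactly when $\ba_i^0$ and $\ba_i^1$ differ in a coordinate that $\tau_x$ reads in the $i$-th block. These $k$ events are independent, and by the hiding property each has probability at most $q\cdot w(f)$. So $\bs_y$ has length at least $t$ with probability at most
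\[
\binom{k}{t}\bigl(q\cdot w(f)\bigr)^t\le2^k\bigl(q\cdot w(f)\bigr)^t.
\]
Averaging over $x$ and taking a union bound over the $2^k$ strings $y$ completes the proof.\qed

\section{Applications}\label{sec:app}

\subsection{Formula lower bounds for $\ACz$}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m=2^k$. A \emph{symbol} is a string of $k+1$ bits, and $\Sigma_b$ denotes the set of $m$ symbols whose first bit is $b$. A \emph{list} is a sequence of $2m-1$ symbols, so it takes $d=(2m-1)(k+1)$ bits. For a table $T\in\B^m$ and lists $x_1,\dots,x_k$, define
\begin{equation}\label{eq:h}
h(T,x_1,\dots,x_k)=\bigvee_{y\in\B^k}\Biggl(T(y)\wedge\bigwedge_{i=1}^{k}\ \bigwedge_{v\in\Sigma_{y_i}}\ \bigvee_{j=1}^{2m-1}[x_{i,j}=v]\Biggr),
\end{equation}
where $x_{i,j}$ is the $j$-th symbol of $x_i$. Given $n\ge8$, take the largest $k$ with $m+kd\le n$, and let $h_n$ be $h$ applied to the first $m+kd$ input bits. Then $n=\Theta(k^2m)$. For $n<8$, let $h_n$ be the first input bit.

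\medskip\noindent\emph{The upper bound.}
Each test $[x_{i,j}=v]$ is an AND of $k+1$ literals. So~\eqref{eq:h} is an OR--AND--OR--AND formula, of size $m(1+kmd)=O(k^2m^3)=O(n^3)$. It is uniform: looping over $y,i,v,j$ and the bits of $v$ prints it in space $O(\log n)$.

\medskip\noindent\emph{The lower bound.}
Let $A_b$ be the set of lists that have distinct entries and contain all of $\Sigma_b$. Form a bipartite graph by joining a list in $A_0$ to a list in $A_1$ whenever they differ in exactly one entry. A list in $A_b$ misses exactly one symbol $v$, and $v\in\Sigma_{1-b}$. Its neighbors are therefore the $m$ lists obtained by writing $v$ over one of its $m$ entries from $\Sigma_b$.

Let $(\ba^0,\ba^1)\in A_0\times A_1$ be a uniformly random edge. Given either endpoint, the entry in which the endpoints differ is uniform among $m$ positions. Each bit belongs to a single entry, so the pair is $(1/m)$-hiding.

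Suppose that $x_i\in A_{y_i}$ for every $i$. Then $x_i$ contains all of $\Sigma_{y_i}$ but not all of $\Sigma_{1-y_i}$. So the disjunct of~\eqref{eq:h} indexed by $y$ equals $T(y)$, and all other disjuncts are $0$. This verifies~\eqref{eq:lookup}, and Theorem~\ref{thm:lookup} gives
\[
L(h_n)\ge\frac{m^3}{2^{O(\sqrt{k}\log k)}}=\frac{n^3}{2^{O(\sqrt{\log n}\,\log\log n)}}=n^{3-o(1)}.\qedhere
\]
\end{proof}

\subsection{Reproving known formula lower bounds}

\begin{corollary}[\cite{H98,GTN19}]
Let $m=2^k$, and let $g$ be Parity on $m$ bits or Majority on $2m-1$ bits. The function $h(T,x_1,\dots,x_k)=T(g(x_1),\dots,g(x_k))$, which has $n=\Theta(km)$ variables, satisfies $L(h)\ge n^{3-o(1)}$.
\end{corollary}

\begin{proof}
Let $(\ba^0,\ba^1)$ be a uniformly random edge of the Boolean cube between $g^{-1}(0)$ and $g^{-1}(1)$. In both cases each endpoint lies on exactly $m$ such edges, so the pair is $(1/m)$-hiding. Condition~\eqref{eq:lookup} holds because $g(\ba^b)=b$, and Theorem~\ref{thm:lookup} applies.
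\end{proof}

\end{document}
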